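# Three functions generate the Bergman kernel: a short proof for all base points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that the Bergman kernel of a finitely connected plane domain is a rational combination of an Ahlfors map $f_a$, its derivative, and $K(\cdot,b)$, for suitable points $a$ and $b$. We give a short, self-contained proof by a pole count and Lagrange interpolation. It uses neither the Szegő kernel nor any theorem on compact Riemann surfaces, and it shows that every pair $(a,b)$ works.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb C$ be a finitely connected domain, none of whose boundary components in the Riemann sphere is a point. Let $K(z,w)=K_w(z)$ be its Bergman kernel, and let $\mathbb D$ be the unit disc. For meromorphic functions $f,g$ on $\Omega$, write $\mathbb C(f,g)$ for the field they generate over $\mathbb C$.

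**Theorem.** *Let $f:\Omega\to\mathbb D$ be any proper holomorphic map, let $b$ be any point of $\Omega$, and put $g=K_b/f'$. There are finitely many functions $p_j,q_j\in\mathbb C(f,g)$ such that*

$$
K(z,w)=\frac{f'(z)\overline{f'(w)}}{\bigl(1-f(z)\overline{f(w)}\bigr)^2}\sum_{j=1}^N p_j(z)\overline{q_j(w)} \tag{1}
$$

*as meromorphic functions of $(z,\bar w)$. In particular, there is a rational function $R$ on $\mathbb C^6$ with*

$$
K(z,w)=R\Bigl(f(z),f'(z),K(z,b),\overline{f(w)},\overline{f'(w)},\overline{K(w,b)}\Bigr). \tag{2}
$$

*Moreover, $P(f,g)\equiv0$ for some irreducible polynomial $P$.*

The Ahlfors map $f_a$ is the holomorphic map $\Omega\to\mathbb D$ with $f_a'(a)>0$ maximal. It is proper for every $a\in\Omega$ [1], so the theorem applies to $f=f_a$.

### Previously known results

Bell [4, Theorem 1.1] proved (2) for $f=f_a$ and a dense open set of pairs $(a,b)$. For an arbitrary proper map he obtained (2) and the relation $P(f,g)=0$ with a suitably chosen $b$ [4, Theorem 4.2]. His proof uses the Szegő kernel $S$, the Garabedian kernel, the motion of the zeros of $S(\cdot,a)$, a nonsingularity theorem of Hejhal, and the function field of the Schottky double.

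Bell returned to the subject in [5–8]. The simplest earlier proof I know combines the proof of [8, Theorem 1.1] with [4, Theorem 4.1]. Besides the classical boundary identity in Lemma 1 below, it needs four ingredients:

1. the identity $K(z,w)=4\pi S(z,w)^2+\sum A_{ij}F_i'(z)\overline{F_j'(w)}$, where the $F_j'$ are complex derivatives of the harmonic measures;
2. the finite expansion of $\bigl(1-f_a(z)\overline{f_a(w)}\bigr)S(z,w)$ from [3], together with the Szegő–Garabedian boundary identity;
3. the theorem on primitive pairs of meromorphic functions on a compact Riemann surface;
4. a density argument to find $b$ such that $g$ separates a fibre of $f$.

A formula of the shape (1), with coefficients rational in two Ahlfors maps, appears in [7, Theorem 6.2]. It too is derived from expansions of the Szegő kernel.

### What is new

Two observations simplify the proof.

* The factor $(1-\overline{f(w)}f)^2$ cancels the only moving pole of the reflection of $K_w/f'$. The maximum principle then gives a finite expansion of $K$ directly (Lemma 2). This removes ingredients 1 and 2.
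* For every $b$, the reflection of $g$, multiplied by a suitable rational function of $f$, has exactly one pole on the fibre through $b$, and this pole is simple. Lagrange interpolation then finishes the proof (Lemma 3). This replaces ingredient 3 and removes ingredient 4.

In particular there are no exceptional base points, and one may take $b=a$. To my knowledge this strengthening is also new.

Reflecting $K_w/f'$ is Bell's idea [4], and he uses Hermitian symmetry in [7] much as we do. Interpolation along fibres is the classical device behind primitive pairs (see [10]); we prove what we need of it. Testing separation near a pole resembles Gustafsson's treatment of the Schwarz function [11].

Beyond the definition, Hermitian symmetry and conformal transformation rule of $K$, the proof uses only a first course in complex analysis, including the Riemann mapping theorem, the Dirichlet problem and Schwarz reflection [2].

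## 2. Set-up

Applying the Riemann mapping theorem once for each boundary component gives a conformal map $\Phi$ of $\Omega$ onto a bounded domain whose boundary consists of disjoint analytic Jordan curves. The kernel $\widetilde K$ of that domain satisfies

$$K(z,w)=\Phi'(z)\,\widetilde K(\Phi(z),\Phi(w))\,\overline{\Phi'(w)}.$$

Under this change of variable, $K(z,w)/\bigl(f'(z)\overline{f'(w)}\bigr)$ is invariant and $g$ changes by a nonzero constant factor. We may therefore assume that $\Omega$ is bounded with analytic boundary. "Holomorphic on $\overline\Omega$" will mean holomorphic in a neighbourhood of $\overline\Omega$, and likewise for "meromorphic".

By reflection, $f$ is holomorphic on $\overline\Omega$. On $\partial\Omega$ we have $|f|=1$, and also $f'\ne0$, because $|f|<1$ inside. Let $m$ be the degree of the proper map $f$. For $s\in\overline{\mathbb D}$ other than the finitely many critical values, the fibre $f^{-1}(s)\subset\overline\Omega$ consists of $m$ distinct points, which locally depend holomorphically on $s$.

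The next lemma is classical [9, 12], and the earlier proofs quote it. We include a proof for completeness.

**Lemma 1.** *For each $w\in\Omega$, the function $K_w$ is holomorphic on $\overline\Omega$. There is a function $\Lambda_w$, holomorphic on $\overline\Omega$ except for a pole of order exactly two at $w$, such that*

$$\overline{K_w\,dz}=-\Lambda_w\,dz\qquad\text{along }\partial\Omega.$$

*Proof.* Let $u$ solve the Dirichlet problem with boundary values $1/(\pi(z-w))$, and put $v=u-1/(\pi(z-w))$. Since $v$ vanishes on $\partial\Omega$, it extends harmonically across it. Put

$$k=\overline{u_{\bar z}},\qquad \Lambda_w=u_z+\frac1{\pi(z-w)^2}.$$

The functions $k$ and $u_z$ are holomorphic on $\overline\Omega$, and $0=dv=\Lambda_w\,dz+\overline{k\,dz}$ along $\partial\Omega$. It remains to show that $k=K_w$.

Let $\varphi\in L^2(\Omega)$ be holomorphic. For $r<1$ close to $1$, the formulas of Stokes and Cauchy give

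$$
\iint_{|f|<r}\varphi\,\bar k\,dA=\frac1{2i}\int_{|f|=r}\varphi u\,dz=\varphi(w)+\frac1{2i}\int_{|f|=r}\varphi v\,dz .
$$

The last term is $O\bigl((1-r)I(r)\bigr)$, where $I(r)=\int_{|f|=r}|\varphi|\,|dz|$. It tends to zero along some sequence $r\to1$, because $\int_0^1I(r)\,dr=\iint_\Omega|\varphi f'|\,dA<\infty$. Thus $k$ reproduces the value at $w$, so $k=K_w$. ∎

Let $\mathcal M$ be the set of functions $h$, meromorphic on $\overline\Omega$ with no poles on $\partial\Omega$, for which there is a function $h^*$ meromorphic on $\overline\Omega$ with

$$h^*=\bar h\quad\text{on }\partial\Omega.$$

By the identity theorem, $h^*$ is unique. Hence $\mathcal M$ is an algebra, and $h\mapsto h^*$ is a conjugate-linear, multiplicative involution of $\mathcal M$.

On $\partial\Omega$ we have $\bar f=1/f$, so $\overline{f'\,dz}=-f^{-2}f'\,dz$ along $\partial\Omega$. Dividing the identity of Lemma 1 by this one shows that $f$ and $K_w/f'$ belong to $\mathcal M$, with

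$$
f^*=\frac1f,\qquad \Bigl(\frac{K_w}{f'}\Bigr)^{*}=\frac{f^2\Lambda_w}{f'}. \tag{3}
$$

## 3. Proof of the theorem

**Lemma 2.** *Formula (1) holds with $p_j,q_j\in\mathcal M$.*

*Proof.* Let

$$V=\{h\in\mathcal M:\ f'h\text{ and }f'h^*\text{ have no poles}\}.$$

This complex vector space is finite-dimensional. Indeed, let $f'$ have $\nu$ zeros, counted with multiplicity. Taking the principal parts of $h$ and $h^*$ at these zeros defines a real-linear map $V\to\mathbb C^{2\nu}$. If $h$ is in its kernel, then $\bar h-h^*$ is harmonic in $\Omega$ and vanishes on the boundary. So $\bar h=h^*$ throughout $\Omega$, and $h$ is constant. Therefore $N=\dim V\le2\nu+1$.

For $z,w$ in $\Omega_0=\{z\in\Omega:f'(z)\ne0\}$, put

$$
H(z,w)=\frac{\bigl(1-f(z)\overline{f(w)}\bigr)^2K(z,w)}{f'(z)\overline{f'(w)}}=\overline{H(w,z)}.
$$

By (3),

$$H(\cdot,w)^*=\frac{(f-f(w))^2\Lambda_w}{f'(w)\,f'}.$$

The factor $(f-f(w))^2$ cancels the double pole of $\Lambda_w$. Hence $H(\cdot,w)\in V$ for every $w\in\Omega_0$.

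Evaluations at points of $\Omega_0$ span the dual of $V$. Choose $w_1,\dots,w_N\in\Omega_0$ whose evaluations form a basis of the dual, and let $p_1,\dots,p_N$ be the dual basis of $V$. Then

$$H(z,w)=\sum_jp_j(z)H(w_j,w)=\sum_jp_j(z)\overline{H(w,w_j)}.$$

This is (1), with $q_j=H(\cdot,w_j)\in V$. ∎

**Lemma 3.** *$\mathcal M\subset\mathbb C(f,g)$.*

*Proof.* Put

$$\gamma=\frac{f-f(b)}{f'}\,\Lambda_b=\frac{f-f(b)}{f^2}\,g^*.$$

By (3), $\gamma\in\mathcal M$ and

$$\gamma^*=f\,\bigl(1-\overline{f(b)}f\bigr)\,g\in\mathbb C(f,g). \tag{4}$$

Given $h\in\mathcal M$, write $f^{-1}(s)=\{z_1,\dots,z_m\}$ and define a polynomial in $y$ by

$$Q_h(s,y)=\sum_{j=1}^m h(z_j)\prod_{k\ne j}\bigl(y-\gamma(z_k)\bigr).$$

*Step 1: the coefficients of $Q_h$ are rational in $s$.* More generally, let $c(s)$ be any polynomial with integer coefficients that is symmetric in the $m$ pairs $(h(z_j),\gamma(z_j))$. Then $c$ is single-valued and holomorphic on $\overline{\mathbb D}$ outside a finite subset of $\mathbb D$. If $s_0$ is one of the excluded points, then $(f-s_0)^Lh$ and $(f-s_0)^L\gamma$ are bounded near $f^{-1}(s_0)$ for large $L$. So $c$ grows at most like a power of $1/|s-s_0|$, and $c$ is meromorphic on $\overline{\mathbb D}$.

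The same holds for the function $\tilde c$ formed in the same way from $h^*$ and $\gamma^*$, and $\tilde c=\bar c$ on the unit circle. Thus $\overline{\tilde c(1/\bar s)}$ continues $c$ meromorphically to the whole Riemann sphere, so $c$ is rational.

*Step 2: interpolation.* When $s=f(z)$ and $y=\gamma(z)$, every term of $Q_h$ with $z_j\neq z$ vanishes. Therefore

$$
Q_h(f,\gamma)=h\,Q_1(f,\gamma),\qquad Q_1(f(z),\gamma(z))=\prod_{\substack{f(z')=f(z)\\ z'\ne z}}\bigl(\gamma(z)-\gamma(z')\bigr), \tag{5}
$$

outside a finite set of points $z$.

*Step 3: $Q_1(f,\gamma)\not\equiv0$.* The quotient $(f-f(b))/f'$ has a simple zero at each point of $f^{-1}(f(b))$, whatever the multiplicity of $f$ there. So $\gamma$ has a simple pole at $b$ and vanishes at all other points of that fibre. In particular, $\gamma$ is injective on an open neighbourhood $U$ of $b$.

Let $z\to b$ with $z\neq b$. The factors in (5) with $z'\in U$ are nonzero by injectivity. The points $z'\notin U$ approach the other points of $f^{-1}(f(b))$, so $\gamma(z')\to0$ while $\gamma(z)\to\infty$. Hence the product is nonzero for $z$ close to $b$.

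By Steps 1–3, we have $Ah=B$ for some $A,B\in\mathbb C[f,\gamma]$ with $A\not\equiv0$. Then $A^*h^*=B^*$ and $A^*\not\equiv0$. By (3) and (4), both $A^*$ and $B^*$ lie in $\mathbb C(f,g)$, and hence so does $h^*$. Every element of $\mathcal M$ has the form $h^*$, so the lemma follows. ∎

Lemmas 2 and 3 give (1), and substituting $g=K_b/f'$ gives (2).

Finally, Step 1 with $h=g$ shows that $\prod_j\bigl(y-g(z_j)\bigr)$ has coefficients rational in $s$. It vanishes at $(s,y)=(f,g)$. After denominators are cleared, one of its irreducible factors $P$ satisfies $P(f,g)\equiv0$. This proves the theorem. ∎

## 4. Algebraic kernels

Bell's criterion for an algebraic Bergman kernel [4, Corollary 4.3] follows quickly. Here $\Omega$ is again the original domain.

**Corollary.** *For any proper holomorphic map $f:\Omega\to\mathbb D$, the kernel $K(z,w)$ is an algebraic function of $(z,\bar w)$ if and only if $f$ is algebraic.*

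*Proof.* Since $f$ is nonconstant and $P(f,g)=0$, the function $g$ is algebraic over $\mathbb C(f)$. If $f$ is algebraic, then so are $f'$ and $g$, and hence $K$ by (1).

Conversely, suppose that $K$ is algebraic. Then $K_w$ is algebraic for all but finitely many $w$; choose two such points $b\ne b'$. The algebraic function $\rho=K_{b'}/K_b$ is nonconstant, because evaluations at $b$ and $b'$ are linearly independent on the Bergman space. By Lemma 3 and the conformal invariance in Section 2, $\rho=(K_{b'}/f')/g$ lies in $\mathbb C(f,g)$. This field has transcendence degree one over $\mathbb C$. Thus $f$ is algebraic over $\mathbb C(\rho)$, and hence is an algebraic function. ∎

## References

1. L. V. Ahlfors, *Bounded analytic functions*, Duke Math. J. 14 (1947), 1–11.
2. L. V. Ahlfors, *Complex Analysis*, 3rd ed., McGraw-Hill, 1979.
3. S. R. Bell, *Complexity of the classical kernel functions of potential theory*, Indiana Univ. Math. J. 44 (1995), 1337–1369.
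4. S. R. Bell, *Finitely generated function fields and complexity in potential theory in the plane*, Duke Math. J. 98 (1999), 187–207; arXiv:math/9804060.
5. S. R. Bell, *Ahlfors maps, the double of a domain, and complexity in potential theory and conformal mapping*, J. Anal. Math. 78 (1999), 329–344.
6. S. R. Bell, *Complexity in complex analysis*, Adv. Math. 172 (2002), 15–52; arXiv:math/0201164.
7. S. R. Bell, *Möbius transformations, the Carathéodory metric, and the objects of complex analysis and potential theory in multiply connected domains*, Michigan Math. J. 51 (2003); arXiv:math/0203280.
8. S. R. Bell, *The Bergman kernel and quadrature domains in the plane*, Oper. Theory Adv. Appl. 156, Birkhäuser, 2005; arXiv:math/0403371.
9. S. Bergman, *The Kernel Function and Conformal Mapping*, Math. Surveys 5, Amer. Math. Soc., 1950.
10. H. M. Farkas and I. Kra, *Riemann Surfaces*, Springer, 1980.
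11. B. Gustafsson, *Quadrature identities and the Schottky double*, Acta Appl. Math. 1 (1983), 209–240.
12. M. Schiffer, *The kernel function of an orthonormal system*, Duke Math. J. 13 (1946), 529–540.
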